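\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of co-rays in the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>1$ and let $\mathcal{X}$ be a complete, separable, non-compact, locally compact length space.
Zhu, Li and Cui proved that every ray in the Wasserstein space $P_p(\mathcal{X})$ has a co-ray from every initial measure.
We derive this from one inequality between five random points, without using measures on spaces of curves.
We also give short proofs of their results on the uniqueness of co-rays and on Busemann functions.
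\end{abstract}

\maketitle

\section{Introduction}

The Wasserstein space $P_p(\mathcal{X})$ inherits much of the geometry of its ambient space $\mathcal{X}$ \cite{Ambrosio, Villani}.
For instance, it is geodesic when $\mathcal{X}$ is a Polish geodesic space \cite{Lisini}.
Its rays and its boundary at infinity were described by Bertrand and Kloeckner \cite{Bertrand} for $p=2$ over an Hadamard space.

Co-rays and Busemann functions go back to \cite{Busemann}.
Zhu, Li and Cui \cite{ZLC} developed their theory in $P_p(\mathcal{X})$, and Zhu, Wu and Cui \cite{ZWC} treated horo-functions of sequences of Dirac measures.
Jiang and Cui \cite{JiangCui} obtained co-rays to any divergent sequence satisfying a compactness condition called (CS), which includes sequences on a ray.
Bonet, Cazelles, Drumetz and Courty \cite{Bonet} expressed the Busemann functions of $P_2(\mathbb{R}^d)$ through transport problems.

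The purpose of this note is to simplify the proofs of the main results of \cite{ZLC}.
A co-ray to a ray $(\mu_t)_{t\ge0}$ is a limit of geodesics $(\nu^n_t)$ whose initial points converge and whose final points $\mu_{t_n}$ go to infinity along the ray.
Since $P_p(\mathcal{X})$ is not locally compact, the difficulty is to find a convergent subsequence.
The proof in \cite{ZLC} lifts the geodesics to measures on $C(\mathbb{R}_+;\mathcal{X})$, shows that the liftings are tight, and represents $(\mu_t)$ by a random ray.
It then glues random curves to couplings and proves uniform integrability by successive truncations.

Our argument has one step.
We glue four optimal couplings in a chain and find that a random point with law $\nu^n_\tau$ is at most a constant times as far from a base point as the farthest of three random points with laws $\mu_0$, $\mu_1$ and $\nu^n_0$.
Uniform integrability follows at once.
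The bound involves only these three marginals, so the couplings chosen for different $n$ need not be related to each other.
This is why no random ray, and no limit of measures on curves, is required.

Several ingredients are borrowed.
The reduction to uniform integrability and the use of the triangle inequality at the common endpoint $\mu_{t_n}$ come from \cite[Theorem 4.4]{ZLC}.
Ascoli's theorem for curves with relatively compact time sections is also among the tools of \cite{JiangCui}.
The use of equality in Minkowski's inequality in Lemma \ref{three} is standard; compare \cite[Section 7.2]{Ambrosio}.
The same three measures $\mu_0,\mu_1,\nu_0$ occur in the Euclidean formula \cite[Proposition 3]{Bonet}.
Our contribution is the estimate of Theorem \ref{tail} and the shorter proof that it permits.

Throughout, $1<p<\infty$ and $(\mathcal{X},d)$ is a complete, separable, non-compact, locally compact length space.
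We prove the following three statements, which are Theorems 1.1--1.3 of \cite{ZLC}.

\begin{theorem}\label{main1}
A unit-speed ray issues from every $\nu_0\in P_p(\mathcal{X})$.
\end{theorem}

We call $\mathcal{X}$ non-branching if two geodesics $[a,b]\to\mathcal{X}$ that agree on a subinterval of positive length agree everywhere.

\begin{theorem}\label{main2}
Fix a unit-speed ray $(\mu_t)_{t\ge0}$ in $P_p(\mathcal{X})$.
\begin{enumerate}[(i)]
\item Every $\nu_0\in P_p(\mathcal{X})$ is the initial point of a co-ray to $(\mu_t)_{t\ge0}$.
\item Suppose that $\mathcal{X}$ is non-branching, that $(\nu_t)_{t\ge0}$ is such a co-ray, and that $\tau>0$. Then there is exactly one co-ray from $\nu_\tau$ to $(\mu_t)_{t\ge0}$, namely $(\nu_{\tau+t})_{t\ge0}$.
\end{enumerate}
\end{theorem}

Write $b_\mu(\lambda)=\lim_{t\to\infty}[W_p(\lambda,\mu_t)-t]$ for the Busemann function of $(\mu_t)_{t\ge0}$.

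\begin{theorem}\label{main3}
Suppose that $\mathcal{X}$ is non-branching. For unit-speed rays $(\mu_t)_{t\ge0}$ and $(\nu_t)_{t\ge0}$ in $P_p(\mathcal{X})$, the second is a co-ray to the first exactly when
$$b_\mu(\nu_t)-b_\mu(\nu_s)=s-t\quad\text{for all } s,t\ge0.$$
\end{theorem}

Section 2 lists the textbook facts that we use.
Section 3 contains the estimate.
In Section 4 we deduce Theorems \ref{main1} and \ref{main2} (i), the latter in the stronger form of \cite[Theorem 4.4]{ZLC}: every approximating sequence of geodesics has a convergent subsequence.
Section 5 proves Theorems \ref{main2} (ii) and \ref{main3}.

\section{Preliminaries}

\subsection{Couplings and compactness in the Wasserstein space}

By the Hopf--Rinow theorem \cite[Section 2.5]{Burago}, $\mathcal{X}$ is geodesic and its closed balls are compact.
Fix $o\in\mathcal{X}$ and write $|x|=d(o,x)$.
The space $P_p(\mathcal{X})$ consists of the Borel probability measures $\lambda$ with $\int|x|^p\,d\lambda<\infty$.
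Its metric is
$$W_p(\alpha,\beta)=\min\|d(\xi,\eta)\|_p,$$
where $\xi,\eta$ range over random points of $\mathcal{X}$ with laws $\alpha,\beta$, and $\|\cdot\|_p$ is the $L^p$ norm on the underlying probability space.
The minimum is attained \cite[Theorem 4.1]{Villani}, and a pair attaining it is called optimal.

We use the gluing lemma \cite[Lemma 5.3.2]{Ambrosio} in the following form.

\begin{lemma}\label{glue}
Let $\alpha,\beta\in P_p(\mathcal{X})$ and let $\xi$ be a random point with law $\alpha$.
On an extension of the probability space there is a random point $\eta$ with law $\beta$ such that $(\xi,\eta)$ is optimal.
\end{lemma}

\begin{proof}
Disintegrate the law of an optimal pair as $\alpha(dx)\,\pi_x(dy)$.
Replace the probability space $(\Omega,\mathbb{P})$ by $\Omega\times\mathcal{X}$ with the measure $\mathbb{P}(d\omega)\,\pi_{\xi(\omega)}(dy)$, and put $\eta(\omega,y)=y$.
\end{proof}

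For $R>0$, define the tail of $\lambda\in P_p(\mathcal{X})$ by
$$M_R(\lambda)=\int_{|x|>R}|x|^p\,d\lambda(x).$$

\begin{proposition}[{\cite[Proposition 7.1.5]{Ambrosio}}]\label{compact}
A set $S\subset P_p(\mathcal{X})$ is relatively compact for $W_p$ if and only if $\sup_{\lambda\in S}M_R(\lambda)\to0$ as $R\to\infty$.
\end{proposition}

The cited criterion also asks for tightness.
Here that is automatic, because $\lambda\{|x|>R\}\le R^{-p}M_R(\lambda)$ and closed balls are compact.

\subsection{Geodesics and their limits}

Geodesics are minimizing and have constant speed.
Thus a unit-speed geodesic is an isometric embedding of an interval $[0,L]$, and a unit-speed ray is an isometric embedding of $\mathbb{R}_+=[0,\infty)$.
Any two points of $P_p(\mathcal{X})$ are joined by a unit-speed geodesic \cite[Corollary 7.22]{Villani}.
We need only this existence statement, and no description of the geodesics.

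We regard a geodesic on $[0,L]$ as constant after time $L$, so that unit-speed geodesics are $1$-Lipschitz curves on $\mathbb{R}_+$.
For such curves, pointwise convergence implies uniform convergence on bounded intervals.

\begin{theorem}[Ascoli]\label{ascoli}
Let $\gamma^n$ be $1$-Lipschitz curves from $\mathbb{R}_+$ to a metric space.
If $\{\gamma^n_t\}_n$ is relatively compact for each $t$, then a subsequence converges uniformly on bounded intervals.
\end{theorem}

If the $\gamma^n$ are unit-speed geodesics whose lengths tend to infinity, the limit is a unit-speed ray, since for fixed $s,t$ the distance from $\gamma^n_s$ to $\gamma^n_t$ is eventually $|s-t|$.

\section{A tail estimate for geodesics in the Wasserstein space}

The next lemma is the only point of our argument that needs $p>1$.

\begin{lemma}\label{three}
Let $0<s\le t$, and let $\alpha,\beta,\lambda\in P_p(\mathcal{X})$ satisfy
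$$W_p(\alpha,\beta)=s,\qquad W_p(\beta,\lambda)=t-s,\qquad W_p(\alpha,\lambda)\ge t.$$
Let $\xi,\eta,\zeta$ have laws $\alpha,\beta,\lambda$, with $(\xi,\eta)$ and $(\eta,\zeta)$ optimal.
Then, almost surely,
$$d(\xi,\zeta)=d(\xi,\eta)+d(\eta,\zeta)=\frac ts\,d(\xi,\eta).$$
\end{lemma}

\begin{proof}
We have
$$t\le\|d(\xi,\zeta)\|_p\le\|d(\xi,\eta)+d(\eta,\zeta)\|_p\le s+(t-s)=t,$$
so all three inequalities are equalities.
The second gives $d(\xi,\zeta)=d(\xi,\eta)+d(\eta,\zeta)$ almost surely.
The third is Minkowski's inequality, whose equality case gives $d(\eta,\zeta)=c\,d(\xi,\eta)$ almost surely for a constant $c\ge0$.
Taking norms, $c=(t-s)/s$.
\end{proof}

\begin{theorem}\label{tail}
Let $(\mu_t)_{0\le t\le T}$ and $(\nu_t)_{0\le t\le L}$ be unit-speed geodesics in $P_p(\mathcal{X})$ with $\mu_T=\nu_L$ and $T\ge1$.
Let $0<\tau\le L$ and $K\ge1+2\tau(1+T)/L$.
Then for every $R>0$,
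\begin{equation}\label{estimate}
M_{KR}(\nu_\tau)\le K^p\big[M_R(\mu_0)+M_R(\mu_1)+M_R(\nu_0)\big].
\end{equation}
\end{theorem}

\begin{proof}
Four applications of Lemma \ref{glue} give random points
$$\xi_0,\ \xi_1,\ \zeta,\ \eta_\tau,\ \eta_0\qquad\text{with laws}\qquad\mu_0,\ \mu_1,\ \mu_T=\nu_L,\ \nu_\tau,\ \nu_0,$$
such that each pair of neighbours in the list is optimal.
By Lemma \ref{three}, applied to $(\xi_0,\xi_1,\zeta)$ and to $(\eta_0,\eta_\tau,\zeta)$, almost surely
$$d(\xi_0,\zeta)=T\,d(\xi_0,\xi_1),\qquad d(\eta_0,\eta_\tau)=\frac\tau L\,d(\eta_0,\zeta).$$
Put $m=\max\{|\xi_0|,|\xi_1|,|\eta_0|\}$.
The triangle inequality yields
$$|\eta_\tau|\le|\eta_0|+\frac\tau L\big[d(\eta_0,\xi_0)+T\,d(\xi_0,\xi_1)\big]\le m+\frac\tau L\,(2m+2Tm)\le Km.$$
Since $m$ equals one of $|\xi_0|,|\xi_1|,|\eta_0|$, it follows that
$$|\eta_\tau|^p\,\mathbf{1}_{\{|\eta_\tau|>KR\}}\le K^pm^p\,\mathbf{1}_{\{m>R\}}\le K^p\sum_{\theta=\xi_0,\,\xi_1,\,\eta_0}|\theta|^p\,\mathbf{1}_{\{|\theta|>R\}}.$$
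Taking expectations gives \eqref{estimate}.
\end{proof}

\section{Existence of co-rays}

We use the definition of \cite[Definition 4.1]{ZLC}.

\begin{definition}
Let $(\mu_t)_{t\ge0}$ be a unit-speed ray and $\nu_0\in P_p(\mathcal{X})$.
An approximating sequence from $\nu_0$ is a sequence of unit-speed geodesics $(\nu^n_t)_{0\le t\le L_n}$ such that $W_p(\nu^n_0,\nu_0)\to0$ and $\nu^n_{L_n}=\mu_{t_n}$, where $t_n\to\infty$.
A ray $(\nu_t)_{t\ge0}$ is a co-ray from $\nu_0$ to $(\mu_t)_{t\ge0}$ if some such sequence satisfies $W_p(\nu^n_t,\nu_t)\to0$ for every $t\ge0$.
\end{definition}

For any approximating sequence, $|L_n-t_n|\le W_p(\nu^n_0,\mu_0)$ is bounded.
Hence
\begin{equation}\label{lengths}
L_n\to\infty\qquad\text{and}\qquad(1+t_n)/L_n\to1.
\end{equation}
In particular, co-rays have unit speed.

\begin{theorem}\label{existence}
Every approximating sequence from $\nu_0$ has a subsequence that converges in $W_p$, uniformly on bounded intervals, to a co-ray from $\nu_0$ to $(\mu_t)_{t\ge0}$.
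\end{theorem}

\begin{proof}
Fix $\tau>0$ and put $K=2+2\tau$.
By \eqref{lengths}, Theorem \ref{tail} applies with $T=t_n$ and $L=L_n$ for all $n$ beyond some $N$.
Therefore
$$\sup_{n>N}M_{KR}(\nu^n_\tau)\le K^p\Big[M_R(\mu_0)+M_R(\mu_1)+\sup_nM_R(\nu^n_0)\Big].$$
The set $\{\mu_0,\mu_1\}\cup\{\nu^n_0\}_n$ is relatively compact, so by Proposition \ref{compact} the right side tends to $0$ as $R\to\infty$.
By the same proposition, $\{\nu^n_\tau\}_n$ is relatively compact.
This also holds for $\tau=0$, by hypothesis.
Theorem \ref{ascoli} now gives a convergent subsequence.
Its limit is a unit-speed ray from $\nu_0$, and is a co-ray by definition.
\end{proof}

Geodesics from $\nu_0$ to $\mu_n$, $n\in\mathbb{N}$, form an approximating sequence, so Theorem \ref{main2} (i) follows.

For Theorem \ref{main1}, note that $\mathcal{X}$ is unbounded, since it is non-compact and its closed balls are compact.
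Theorem \ref{ascoli}, applied to geodesics from $o$ to points $x_n$ with $|x_n|\to\infty$, gives a unit-speed ray $\gamma$ in $\mathcal{X}$.
Then $(\delta_{\gamma_t})_{t\ge0}$ is a unit-speed ray in $P_p(\mathcal{X})$, and any co-ray to it from $\nu_0$ proves Theorem \ref{main1}.

\begin{remark}
The same proof covers the setting of \cite{JiangCui}.
Condition (CS) for a divergent sequence $\{\omega^n\}$ provides unit-speed geodesics $(\mu^n_t)$ from a fixed measure to $\omega^n$, and a time $\sigma>0$, such that $\{\mu^n_\sigma\}_n$ has a convergent subsequence.
Pass to this subsequence and rescale $d$ so that $\sigma=1$.
In the proof above, replace $\mu_{t_n}$ by $\omega^n$ and $M_R(\mu_1)$ by $\sup_nM_R(\mu^n_1)$.
We find that any unit-speed geodesics from $\nu^n_0\to\nu_0$ to $\omega^n$ subconverge to a ray.
In particular, (CS) does not depend on the base point, the geodesics or $\sigma$, which is \cite[Lemma 4.3]{JiangCui}.
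\end{remark}

\section{Co-rays and Busemann functions}

This section follows the plan of \cite[Section 5]{ZLC}.
That paper quotes the non-branching of $P_p(\mathcal{X})$ from \cite[Corollary 7.32]{Villani}; here Lemma \ref{three} supplies what is needed.

Fix a unit-speed ray $(\mu_t)_{t\ge0}$ and put $h_t(\lambda)=W_p(\lambda,\mu_t)-t$.
By the triangle inequality, $h_t(\lambda)$ is non-increasing in $t$, bounded below by $-W_p(\lambda,\mu_0)$, and $1$-Lipschitz in $\lambda$.
So $b_\mu=\lim_{t\to\infty}h_t$ is finite and $1$-Lipschitz, and
\begin{equation}\label{limit}
h_{t_n}(\lambda^n)\to b_\mu(\lambda)\quad\text{whenever }t_n\to\infty\text{ and }W_p(\lambda^n,\lambda)\to0.
\end{equation}

\begin{definition}
A unit-speed ray $(\nu_t)_{t\ge0}$ is calibrated if $b_\mu(\nu_t)=b_\mu(\nu_0)-t$ for all $t\ge0$.
\end{definition}

This is equivalent to the identity in Theorem \ref{main3}.

\begin{proposition}\label{calibrated}
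Every co-ray to $(\mu_t)_{t\ge0}$ is calibrated.
\end{proposition}

\begin{proof}
Along an approximating sequence converging to the co-ray, we have $h_{t_n}(\nu^n_t)=L_n-t-t_n=h_{t_n}(\nu^n_0)-t$ as soon as $L_n\ge t$.
Let $n\to\infty$ and use \eqref{limit}.
\end{proof}

\begin{lemma}\label{unique}
Suppose that $\mathcal{X}$ is non-branching and $(\nu_t)_{t\ge0}$ is calibrated.
For $\tau>0$, the ray $(\nu_{\tau+t})_{t\ge0}$ is a co-ray from $\nu_\tau$ to $(\mu_t)_{t\ge0}$, and it is the only one.
\end{lemma}

\begin{proof}
Co-rays from $\nu_\tau$ exist by Theorem \ref{main2} (i).
Let $(\nu'_t)_{t\ge0}$ be any of them and fix $t>0$.
By Proposition \ref{calibrated},
$$W_p(\nu_0,\nu'_t)\ge b_\mu(\nu_0)-b_\mu(\nu'_t)=\tau+t.$$
Using Lemma \ref{glue}, take $\xi,\eta,\zeta,\zeta'$ with laws $\nu_0,\nu_\tau,\nu_{\tau+t},\nu'_t$ such that $(\xi,\eta)$, $(\eta,\zeta)$ and $(\eta,\zeta')$ are optimal.
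Lemma \ref{three} applies to both $(\xi,\eta,\zeta)$ and $(\xi,\eta,\zeta')$.
So, almost surely,
$$d(\eta,\zeta)=d(\eta,\zeta')=\frac t\tau\,d(\xi,\eta),\qquad d(\xi,\zeta)=d(\xi,\zeta')=d(\xi,\eta)+d(\eta,\zeta).$$
Fix an outcome for which this holds.
If $\xi=\eta$, then $\zeta=\eta=\zeta'$.
Otherwise, continue one unit-speed geodesic from $\xi$ to $\eta$ in two ways, by unit-speed geodesics from $\eta$ to $\zeta$ and from $\eta$ to $\zeta'$.
By the identities above, the two resulting curves are geodesics of the same length.
They agree on $[0,d(\xi,\eta)]$, so $\zeta=\zeta'$ because $\mathcal{X}$ is non-branching.
Thus $\zeta=\zeta'$ almost surely, and $\nu'_t=\nu_{\tau+t}$.
\end{proof}

Proposition \ref{calibrated} and Lemma \ref{unique} together prove Theorem \ref{main2} (ii).

\begin{theorem}\label{converse}
If $\mathcal{X}$ is non-branching, then every calibrated ray $(\nu_t)_{t\ge0}$ is a co-ray to $(\mu_t)_{t\ge0}$.
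\end{theorem}

\begin{proof}
For each integer $k\ge1$, the ray $(\nu_{1/k+t})_{t\ge0}$ is a co-ray by Lemma \ref{unique}.
An approximating sequence converges to it uniformly on $[0,k]$.
From that sequence choose a geodesic $(\lambda^k_t)$ of length at least $k$, ending at some $\mu_{s_k}$ with $s_k\ge k$, such that $W_p(\lambda^k_t,\nu_{1/k+t})\le1/k$ for $0\le t\le k$.
Then $W_p(\lambda^k_t,\nu_t)\le2/k$ for $0\le t\le k$.
So these geodesics form an approximating sequence from $\nu_0$ that converges to $(\nu_t)_{t\ge0}$.
\end{proof}

Proposition \ref{calibrated} and Theorem \ref{converse} are the two implications of Theorem \ref{main3}.

\end{document}
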